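\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}

\newenvironment{proof}[1][Proof]{\noindent\textit{#1.} }{\hfill$\Box$\medskip}

\title{Periodic Billiards within Confocal Quadrics\\ and Lagrange Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Dragovi\'c and Radnovi\'c
on periodic billiard trajectories in a domain of $\mathbb R^d$ bounded by
any number of confocal quadrics. The proof is self-contained and uses no
theory of algebraic curves or of integrable systems. Necessity and
sufficiency are read off from a single identity, which comes from the
discriminant of a quadratic equation and Lagrange's interpolation
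formula. The theorem is obtained in its exact form, as an equality of
real integrals together with a parity rule; an example shows that
equality modulo the period lattice is not sufficient. The same identity
gives the periodicity condition for the billiard ordered game.
\end{abstract}

\tableofcontents

\section{Introduction}

By the closure theorem of Poncelet \cite{Pon}, a polygon inscribed in one
conic and circumscribed about another always belongs to a continuous
family of such polygons. Their existence is therefore a property of the
two conics, and Cayley \cite{Cay} expressed this property analytically.
For confocal conics the polygons are closed billiard trajectories, and in
this form the problem makes sense in every dimension. The closure theorem
was extended to three-dimensional space by Darboux \cite{Dar}, and to
$\mathbb R^d$ by Chang, Crespi and Shi \cite{CCS}.

\smallskip

The analogues of Cayley's condition in $\mathbb R^d$ are due to
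Dragovi\'c and Radnovi\'c, who first treated one ellipsoid \cite{DR1}.
Their general result, announced in \cite{DR2} and presented in detail as
Theorem 2 of \cite{DR3}, concerns a domain bounded by any number of
confocal quadrics. Along a trajectory, each Jacobi coordinate $\lambda_s$
oscillates in an interval $[\gamma_s',\gamma_s'']$. The condition for
closure after $n_s$ oscillations of $\lambda_s$, $1\le s\le d$, is
\begin{equation}\label{eq:abel}
\sum_{s=1}^d n_s\bigl(\mathcal A(P_{\gamma_s'})-\mathcal A(P_{\gamma_s''})\bigr)=0,
\end{equation}
where $\mathcal A$ is the Abel--Jacobi map of a hyperelliptic curve
determined by the caustics. Our purpose is to prove this theorem by
elementary means.

\smallskip

Two points in its statement need care. First, the differences in
(\ref{eq:abel}) must be taken along real arcs of the curve, and the sum
must vanish as a vector. The proof in \cite{DR3} ends with such an
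equality of real integrals, and for an ellipsoid the result is quoted in
this form in \cite{RR}. Read modulo the period lattice, (\ref{eq:abel})
is necessary but not sufficient, see Example \ref{ex:lattice}. Second,
the condition gives closure up to reflections in the coordinate
hyperplanes, so that a parity rule has to be added, as in Example 2 of
\cite{DR3}. Theorem \ref{th:main} below takes both points into account.

\smallskip

The proof in \cite{DR3} quotes Chasles' theorem, Moser's factorization of
a discriminant \cite{Mo}, Kn\"orrer's theorem on the positions of the
caustics \cite{Kn}, and the differential equations of Jacobi and Darboux
\cite{Jac,Dar}. It distinguishes three cases for each coordinate. That
the vanishing of the integrals forces closure is stated there without a
separate argument. Steps of this kind are usually justified by
linearizing the motion on a Jacobian or on a Liouville torus, as in
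\cite{DR1,IT}. The argument closest to ours was given by Abenda and
Grinevich for billiards \emph{on} an ellipsoid \cite[Lemma 3.3 and
Proposition 3.13]{AG}. It already contains the idea of comparing the true
motion with a prescribed number of oscillations, the difference having a
definite orientation in each interval. They conclude by means of the
Riemann bilinear relations and specially normalized holomorphic
differentials, whose existence rests on a topological theorem about maps
of a cube.

\smallskip

None of these results is used in our proof. We stop each coordinate at
its own time $T_s$, when it has completed $n_s$ oscillations. Lagrange's
formula cancels everything that happens before the earliest of these
times, and one polynomial with prescribed signs makes all remaining
integrands positive. Hence (\ref{eq:abel}) holds exactly when the times
$T_s$ coincide. The only fact needed about the positions of the caustics
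is that the intervals are disjoint, and this holds because a polynomial
changes sign at a simple root.

\smallskip

The individual tools are classical. The discriminant is that of
\cite{Mo}, written through the polynomials $U,V,W$ of Jacobi and Mumford
\cite{Mum}. Formula (\ref{eq:speed}), which we derive directly, is
equivalent to Jacobi's equations, and integrating it over a closed
trajectory is the method of \cite{Dar,DR3}. The choice of signs is the
device that locates the zeros of orthogonal polynomials
\cite[\S3.3]{Sz}.

\smallskip

Section \ref{sec:coord} describes the motion of the Jacobi coordinates.
Section \ref{sec:main} contains the Closing Lemma and the proof of the
theorem. In Section \ref{sec:jac} we compare the result with the relation
on the Jacobian, and deduce the condition for the billiard ordered game,
which is Theorem 3 of \cite{DR3}.

\section{Jacobi Coordinates along a Trajectory}\label{sec:coord}

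Fix $d\ge2$ and $a_1>\dots>a_d>0$. Put $a_{d+1}=-\infty$ and
$$
A(\lambda)=\prod_{i=1}^d(a_i-\lambda),\qquad
Q_\lambda(x,z)=\sum_{i=1}^d\frac{x_iz_i}{a_i-\lambda}.
$$
The confocal family consists of the quadrics
$\mathcal Q_\lambda:Q_\lambda(x,x)=1$ and of the degenerate quadrics
$\mathcal Q_{a_i}:x_i=0$.

\subsection{Lines and Reflections}

To a point $x$ and a unit vector $v$ we attach three polynomials in
$\lambda$:
$$
U=A(\lambda)\bigl(1-Q_\lambda(x,x)\bigr),\qquad
V=A(\lambda)Q_\lambda(x,v),\qquad
W=A(\lambda)Q_\lambda(v,v).
$$
The leading terms of $U$ and $W$ are $(-\lambda)^d$ and
$(-\lambda)^{d-1}$, while $\deg V\le d-1$. Moreover,
\begin{equation}\label{eq:values}
\bigl(U(a_i),V(a_i),W(a_i)\bigr)=(-x_i^2,\ x_iv_i,\ v_i^2)\prod_{j\ne i}(a_j-a_i).
\end{equation}
Thus $x\in\mathcal Q_\lambda$ exactly when $U(\lambda)=0$. If no $x_i$
vanishes, the signs of $U$ at $-\infty,a_d,\dots,a_1$ alternate. Hence
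for such $x$, and by continuity for all $x$,
$$
U=(\lambda_1-\lambda)\cdots(\lambda_d-\lambda),\qquad
a_{s+1}\le\lambda_s\le a_s.
$$
The roots $\lambda_s$ are the \emph{Jacobi coordinates} of $x$.

\smallskip

When $x$ is replaced by $x+tv$, the polynomial $U$ becomes
\begin{equation}\label{eq:flight}
U-2tV-t^2W.
\end{equation}
The reduced discriminant $V^2+UW$ of this quadratic in $t$ depends only
on the line. It has leading term $(-\lambda)^{2d-1}$ and, by
(\ref{eq:values}), vanishes at each $a_i$. So
\begin{equation}\label{eq:P}
V^2+UW=\mathcal P(\lambda):=A(\lambda)(\alpha_1-\lambda)\cdots(\alpha_{d-1}-\lambda).
\end{equation}
Vanishing of the discriminant expresses tangency, so
$\mathcal Q_{\alpha_1},\dots,\mathcal Q_{\alpha_{d-1}}$ are the
\emph{caustics} of the line.

\begin{lemma}\label{lem:refl}
Reflection of $v$ off $\mathcal Q_\beta$ at a point
$x\in\mathcal Q_\beta$ preserves $\mathcal P$. It also preserves
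$V(\lambda_s)$ whenever $\lambda_s\ne\beta$.
\end{lemma}

\begin{proof}
If $\beta=a_i$, none of $U,V,W$ changes. Otherwise, take the normal $\nu$
with $\nu_i=x_i/(a_i-\beta)$. The reflected vector is $\tilde v=v+c\nu$,
with $\langle\nu,v+\tilde v\rangle=0$, and $\langle\nu,x\rangle=1$. By
partial fractions,
$(\lambda-\beta)Q_\lambda(\nu,z)=Q_\lambda(x,z)-\langle\nu,z\rangle$.
For $z=x$ and $z=v+\tilde v$ this gives
$$
(\lambda-\beta)(\tilde V-V)=-cU,\qquad
(\lambda-\beta)(\tilde W-W)=c(V+\tilde V).
$$
The first equality proves the second claim, and together they give
$\tilde V^2+U\tilde W=V^2+UW$.
\end{proof}

\subsection{Motion of the Coordinates}

By a \emph{trajectory} we mean a bounded polygonal line $x(t)$,
$t\in\mathbb R$, traversed with unit speed, which at each vertex reflects
off a quadric of the family. At a corner it reflects successively off the
several quadrics that meet there. The velocity $v(t)$, like all
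derivatives in $t$, is taken from the right. By Lemma \ref{lem:refl}, all
segments have the same polynomial $\mathcal P$.

\smallskip

Let $\Lambda_s=[\gamma_s',\gamma_s'']$ be the closure of the set of
values of $\lambda_s(t)$. We assume throughout that \emph{no multiple
root of $\mathcal P$ lies in $\Lambda_1\cup\dots\cup\Lambda_d$}. This is
automatic when the curve $y^2=\mathcal P(\lambda)$ is smooth. Without it
the theorem has no meaning: either some $\Lambda_s$ is a point, so that
$n_s$ is undefined, or some integral
$\int_{\Lambda_s}d\lambda/\sqrt{\mathcal P}$ diverges.

\begin{lemma}\label{lem:motion}
{\rm(a)} A segment of the trajectory has at most two points on each
quadric of the family.

{\rm(b)} The intervals $\Lambda_s$ have positive length and are pairwise
disjoint, and $\mathcal P>0$ in their interiors.

{\rm(c)} With $D_s=\prod_{r\ne s}(\lambda_s-\lambda_r)$, we have
\begin{equation}\label{eq:speed}
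\dot\lambda_s=(-1)^d\,\frac{2V(\lambda_s)}{D_s},\qquad
V(\lambda_s)^2=\mathcal P(\lambda_s).
\end{equation}
The coordinate $\lambda_s$ can turn back only at a root of $\mathcal P$,
or at a reflection off the quadric $\mathcal Q_{\lambda_s}$.

{\rm(d)} If no reflecting quadric has its parameter in the interior of
$\Lambda_s$, then $\lambda_s$ \emph{oscillates}: it runs strictly
monotonically from one end of $\Lambda_s$ to the other and back,
infinitely often in both directions of time.
\end{lemma}

\begin{proof}
(a) If a segment has three points on $\mathcal Q_c$, then
$U(c)=V(c)=W(c)=0$ by (\ref{eq:flight}). By (\ref{eq:P}), the Jacobi
coordinate $c$ of these points is then a multiple root of $\mathcal P$,
which we have excluded.

(b) By (a), $\lambda_s$ is not constant. By (\ref{eq:P}),
$\mathcal P(\lambda_s)=V(\lambda_s)^2$, so $\mathcal P\ge0$ on
$\Lambda_1\cup\dots\cup\Lambda_d$. Since $\mathcal P$ changes sign at a
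simple root, it has no root in the interior of this union. A common point
of $\Lambda_s$ and $\Lambda_{s+1}$ would be such a root, namely
$a_{s+1}$.

(c) By (b), the roots of $U$ are simple, hence smooth along each segment.
Differentiate $U=\prod_r(\lambda_r-\lambda)$ in $t$, put
$\lambda=\lambda_s$, and use $\dot U=-2V$. This gives (\ref{eq:speed}).
Thus $\dot\lambda_s$ vanishes only at roots of $\mathcal P$, and by Lemma
\ref{lem:refl} it jumps only at reflections off
$\mathcal Q_{\lambda_s}$.

(d) By (b) and (c), $\lambda_s$ is strictly monotone while it stays in
the interior of $\Lambda_s$. Such a stay lasts a bounded time, because
the bounded quantity
$\int_{\gamma_s'}^{\lambda_s}d\lambda/\sqrt{\mathcal P}$ changes with
speed $2/|D_s|$, which is bounded away from zero. By (a), the moments at
which $\lambda_s$ is at an end are isolated.
\end{proof}

\begin{definition}{\rm
A trajectory \emph{closes up to symmetry} at the time $T>0$ if there are
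signs $\varepsilon_i=\pm1$ such that $x_i(T)=\varepsilon_ix_i(0)$ and
$v_i(T)=\varepsilon_iv_i(0)$ for all $i$.}
\end{definition}

\begin{lemma}\label{lem:state}
A trajectory closes up to symmetry at $T$ if and only if every
$\lambda_s$ has the same value, and starts in the same direction, at the
times $0$ and $T$. In that case $\varepsilon_i=(-1)^{N_i}$, where $N_i$
counts the moments in $(0,T]$ at which the trajectory meets the
hyperplane $x_i=0$ without reflecting off it.
\end{lemma}

\begin{proof}
By (\ref{eq:values}), closure up to symmetry means that $U,V,W$ are the
same at $0$ and $T$. These polynomials determine the values and the
directions of the $\lambda_s$ by (\ref{eq:flight}). Conversely, the
values determine $U$. Together with the directions, they determine the
$d$ numbers $V(\lambda_s)$ by (\ref{eq:speed}), hence $V$, and then
$W=(\mathcal P-V^2)/U$.

When $x_i=0$, we have $v_i\ne0$ by Lemma \ref{lem:motion}(a). Reflections
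off other quadrics at such a point preserve $v_i$, since their normals
have zero $i$-th component. So $x_i$ changes sign exactly $N_i$ times in
$(0,T]$, while $x_i(T+t)=\varepsilon_ix_i(t)\ne0$ for small $t>0$.
\end{proof}

\section{Periodic Trajectories within Confocal Quadrics}\label{sec:main}

\subsection{Closing Lemma}

For a given trajectory, define vectors in $\mathbb R^{d-1}$ by
$$
F_s(T)=\int_0^T(1,\lambda_s,\dots,\lambda_s^{d-2})\,
\frac{|\dot\lambda_s|\,dt}{\sqrt{\mathcal P(\lambda_s)}},\qquad
I_s=\int_{\gamma_s'}^{\gamma_s''}(1,\lambda,\dots,\lambda^{d-2})\,
\frac{d\lambda}{\sqrt{\mathcal P(\lambda)}},
$$
with positive square roots. Both directions of the theorem are contained
in the next statement.

\begin{lemma}[Closing Lemma]\label{lem:closing}
For arbitrary real numbers $T_1,\dots,T_d$,
$$
\sum_{s=1}^d(-1)^{s-1}F_s(T_s)=0
\quad\Longleftrightarrow\quad T_1=\dots=T_d.
$$
\end{lemma}

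\begin{proof}
For a polynomial $q$ of degree at most $d-2$, let $S(q)$ be the scalar
product of its vector of coefficients with the sum on the left. The sign
of $D_s$ is $(-1)^{s-1}$, so (\ref{eq:speed}) gives
\begin{equation}\label{eq:density}
(-1)^{s-1}\frac{|\dot\lambda_s|}{\sqrt{\mathcal P(\lambda_s)}}=\frac2{D_s},
\qquad\text{hence}\qquad
S(q)=2\sum_{s=1}^d\int_0^{T_s}\frac{q(\lambda_s)}{D_s}\,dt.
\end{equation}
By Lagrange's interpolation formula, $\sum_sq(\lambda_s)/D_s$ is the
coefficient of $\lambda^{d-1}$ in $q$, which is zero. Therefore, if $T_m$
is the smallest of the $T_s$,
\begin{equation}\label{eq:key}
S(q)=2\sum_{s\ne m}\int_{T_m}^{T_s}\frac{q(\lambda_s)}{D_s}\,dt.
\end{equation}
If all $T_s$ are equal, this vanishes for every $q$.

For the converse, note that the $d-1$ disjoint intervals $\Lambda_s$,
$s\ne m$, are separated by $d-2$ gaps. Placing at most one zero in each
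gap, we obtain a polynomial $q$ of degree at most $d-2$ which has the
sign $(-1)^{s-1}$ on $\Lambda_s$ for all $s\ne m$. Every integrand in
(\ref{eq:key}) is then positive, so $S(q)=0$ forces $T_s=T_m$ for all
$s$.
\end{proof}

Suppose that $\lambda_s$ oscillates. The moments at which it regains its
initial value and direction form an increasing sequence $T_s(n)$,
$n\in\mathbb Z$, with $T_s(0)=0$. Between two consecutive moments,
$\lambda_s$ covers $\Lambda_s$ once in each direction. So
\begin{equation}\label{eq:osc}
F_s\bigl(T_s(n)\bigr)=2nI_s,
\end{equation}
and for $n>0$ each end of $\Lambda_s$ is visited exactly $n$ times during
$(0,T_s(n)]$.

\subsection{Domains Bounded by Confocal Quadrics}

Let $\Omega$ be the bounded domain given by
$$
\beta_s'\le\lambda_s\le\beta_s''\quad(1\le s\le d),\qquad
x_i\ge0\quad(i\in H),
$$
where $a_{s+1}\le\beta_s'<\beta_s''\le a_s$ and $\beta_d'>-\infty$. The
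set $H\subset\{1,\dots,d\}$, possibly empty, lists the coordinate
hyperplanes that serve as walls. Points of a trajectory are counted as
many times as they are visited, and a period need not be the least one.

\begin{theorem}\label{th:main}
Consider a billiard trajectory in $\Omega$ with caustics
$\mathcal Q_{\alpha_1},\dots,\mathcal Q_{\alpha_{d-1}}$, and positive
integers $n_1,\dots,n_d$.

{\rm(i)} The trajectory closes up to symmetry after exactly $n_s$ points
on $\mathcal Q_{\gamma_s'}$ and $n_s$ points on $\mathcal Q_{\gamma_s''}$,
$1\le s\le d$, if and only if
\begin{equation}\label{eq:cond}
\sum_{s=1}^d(-1)^sn_s\int_{\gamma_s'}^{\gamma_s''}
\frac{\lambda^\ell\,d\lambda}{\sqrt{\mathcal P(\lambda)}}=0,
\qquad 0\le\ell\le d-2.
\end{equation}

{\rm(ii)} It is periodic, with exactly these numbers of points in a
period, if and only if {\rm(\ref{eq:cond})} holds and $n_s$ is even
whenever an end of $\Lambda_s$ equals some $a_i$ with $i\notin H$.

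In particular, {\rm(\ref{eq:cond})} always implies periodicity with the
numbers $2n_s$.
\end{theorem}

\begin{proof}
(i) None of the numbers $\beta_r'$, $\beta_r''$, $a_i$ lies in the
interior of $\Lambda_s\subset[\beta_s',\beta_s'']$, so all coordinates
oscillate. Since the intervals are disjoint, the trajectory meets
$\mathcal Q_{\gamma_s'}$ or $\mathcal Q_{\gamma_s''}$ exactly when
$\lambda_s$ is at the corresponding end of $\Lambda_s$. By Lemma
\ref{lem:state}, closure with the given numbers of points thus means that
$$
T_1(n_1)=\dots=T_d(n_d).
$$
By the Closing Lemma and (\ref{eq:osc}), this is equivalent to
$\sum_s(-1)^sn_sI_s=0$, which is (\ref{eq:cond}).

(ii) The closing time is a period exactly when all $\varepsilon_i=1$. In
Lemma \ref{lem:state} we have $N_i=n_s$ if $i\notin H$ and $a_i$ is an
end of $\Lambda_s$, and $N_i=0$ in all other cases.
\end{proof}

\noindent{\bf Dependence on the Caustics.} The intervals $\Lambda_s$ are
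easily read off from $\mathcal P$. As $\deg\mathcal P=2d-1$, the set
$\{\mathcal P>0\}$ has at most $d$ components. The interiors of the
$\Lambda_s$ lie in different components, being separated by the roots
$a_i$. So each interval $(a_{s+1},a_s)$ contains exactly one component;
denote its closure by $B_s$. By Lemma \ref{lem:motion}(c), each end of
$\Lambda_s$ is a root of $\mathcal P$ or one of $\beta_s',\beta_s''$.
Hence
$$
\Lambda_s=B_s\cap[\beta_s',\beta_s''].
$$
The closure theorem of Poncelet and Darboux follows.

\begin{corollary}
If one trajectory in $\Omega$ has a period $T$, then so has every
trajectory in $\Omega$ with the same caustics, and
$$
T=\sum_{s=1}^d(-1)^{s-1}n_s\int_{\gamma_s'}^{\gamma_s''}
\frac{\lambda^{d-1}\,d\lambda}{\sqrt{\mathcal P(\lambda)}}.
$$
\end{corollary}

\begin{proof}
The conditions of Theorem \ref{th:main} involve only $\Omega$,
$\mathcal P$ and the $n_s$. To obtain $T$, integrate Lagrange's identity
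$\sum_s\lambda_s^{d-1}/D_s=1$ over $[0,T]$, using the first equality in
(\ref{eq:density}).
\end{proof}

\section{Conditions on the Jacobian}\label{sec:jac}

In this section all roots of $\mathcal P$ are assumed simple. They are
then precisely the $2d-1$ finite ends of the intervals $B_s$, and
$$
B_d=(-\infty,\alpha],\qquad\alpha=\min\{a_d,\alpha_1,\dots,\alpha_{d-1}\}.
$$
The curve $\Gamma:y^2=\mathcal P(\lambda)$ has genus $d-1$. Its Jacobian
is $\mathbb C^{d-1}/L$, where $L$ is the lattice of periods of
$\omega=(1,\lambda,\dots,\lambda^{d-2})\,d\lambda/y$, and the
Abel--Jacobi map satisfies
$\mathcal A(P)-\mathcal A(P')=\int_{P'}^P\omega$.

\subsection{The Role of the Period Lattice}

Let $P_{\gamma_s'}$, $P_{\gamma_s''}$ be the ends of the real arc
$y=(-1)^s\sqrt{\mathcal P(\lambda)}$, $\lambda\in\Lambda_s$. Integration
along this arc gives
$$
\mathcal A(P_{\gamma_s'})-\mathcal A(P_{\gamma_s''})=(-1)^{s-1}I_s.
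$$
Thus (\ref{eq:cond}) is exactly the relation (\ref{eq:abel}), with the
differences computed along these arcs. In particular, every periodic
trajectory satisfies (\ref{eq:abel}) on the Jacobian. After reduction
modulo $L$, however, the converse is lost.

\begin{example}\label{ex:lattice}{\rm
Let $d=2$ and $\beta_2<\alpha<a_2<\beta_1<a_1$. The domain
$\Omega:\lambda_1\ge\beta_1,\ \lambda_2\ge\beta_2$ is the part of an
ellipse between the two branches of a hyperbola. It contains arcs of the
ellipse $\mathcal Q_\alpha$, and for the trajectories with this caustic
$\Lambda_1=[\beta_1,a_1]$ and $\Lambda_2=[\beta_2,\alpha]$. Put
$K=\int_{a_2}^{a_1}d\lambda/\sqrt{\mathcal P}$, so that $2K\in L$.

As $\beta_1$ and $\beta_2$ vary, the numbers $I_1$ and $I_2$ take all
small positive values independently. So, for a large even $n$, we can
arrange that
$$
I_1=(2+\sqrt2)K/n,\qquad I_2=\sqrt2\,K/n.
$$
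Then $nI_1-nI_2=2K$, and (\ref{eq:abel}) holds on the Jacobian with
$n_1=n_2=n$. But $I_1/I_2$ is irrational, so by Theorem \ref{th:main} no
trajectory with this caustic is periodic.}
\end{example}

\subsection{Billiard Ordered Game}

When all reflections take place on ellipsoids, periodicity can be decided
on the Jacobian itself. For this translation we use a standard fact
\cite[Ch.~IIIa]{Mum}: the $2d-2$ cycles of $\Gamma$ lying over the
segments between consecutive roots of $\mathcal P$ form a basis of
$H_1(\Gamma,\mathbb Z)$, and the periods of $\omega$ over them are
linearly independent over $\mathbb R$. These periods are real for the
segments $B_1,\dots,B_{d-1}$ and purely imaginary for the others.
Consequently,
\begin{equation}\label{eq:real}
L\cap\mathbb R^{d-1}=\sum_{s=1}^{d-1}2\mathbb Z\int_{B_s}\omega,
\end{equation}
where, as in the rest of this section, $y=+\sqrt{\mathcal P}$.

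\smallskip

Let ellipsoids $\mathcal Q_{\beta_1},\dots,\mathcal Q_{\beta_k}$ and a
signature $(\sigma_1,\dots,\sigma_k)\in\{1,-1\}^k$ be given. A trajectory
of the \emph{billiard ordered game} \cite{DR2,DR3} reflects transversally
off these ellipsoids in cyclic order. The reflection off
$\mathcal Q_{\beta_j}$ is from inside if $\sigma_j=1$ and from outside if
$\sigma_j=-1$; that is, $\lambda_d$ has there a local minimum or a local
maximum, respectively. Write $P_c=(c,\sqrt{\mathcal P(c)})$. Two quadrics
are \emph{of the same type} if their parameters lie in the same interval
$(a_{s+1},a_s)$.

\begin{theorem}\label{th:game}
A trajectory of the game is $k$-periodic if and only if the following two
conditions hold:

{\rm(i)} on the Jacobian of $\Gamma$, the point
$\sum_{j=1}^k\sigma_j\bigl(\mathcal A(P_{\beta_j})-\mathcal A(P_\alpha)\bigr)$
is a sum, possibly empty, of differences
$\mathcal A(P_{\alpha_p})-\mathcal A(P_{\alpha_{p'}})$ corresponding to
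pairs of caustics of the same type;

{\rm(ii)} if $\alpha=a_d$, then $k$ is even.
\end{theorem}

\begin{proof}
Let $t=0$ be a moment of reflection, and $T$ the moment of the $k$-th
reflection after it. Then $\lambda_d$ has the same value and direction at
$0$ and $T$. By Lemma \ref{lem:motion}(c), its minima are the reflections
from inside, while its maxima are the reflections from outside and the
moments when $\lambda_d=\alpha$. Minima and maxima alternate, so the
value $\alpha$ is taken $\sum_j\sigma_j$ times in $(0,T]$. This number
has the parity of $k$. Adding the contributions of the monotone stretches
of $\lambda_d$, we find
$$
F_d(T)=2J,\qquad J=\sum_{j=1}^k\sigma_j\int_{\beta_j}^{\alpha}\omega.
$$
Each coordinate $\lambda_s$ with $s<d$ oscillates in $\Lambda_s=B_s$. By
Lemma \ref{lem:state}, closure up to symmetry at $T$ means that
$T_s(n_s)=T$ for some integers $n_1,\dots,n_{d-1}$. By the Closing Lemma
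and (\ref{eq:osc}), these equalities are equivalent to
$$
(-1)^dJ+\sum_{s=1}^{d-1}(-1)^sn_sI_s=0.
$$
All signs $\varepsilon_i$ equal $1$ if and only if (ii) holds and $n_s$
is even for each $s<d$ such that $B_s$ has an end among the $a_i$. The
ends of the remaining intervals $B_s$, $s<d$, are exactly the pairs of
parameters of caustics of the same type. Since $J$ is real,
(\ref{eq:real}) shows that integers $n_s$ with these parities exist if
and only if $-J$ is congruent modulo $L$ to a sum of vectors $I_s$ taken
over some of the remaining intervals. As $2I_s\in L$, signs and
repetitions in such a sum do not matter, and we obtain (i).
\end{proof}

Condition (i) is the one given in \cite[Theorem 3]{DR3}. Condition (ii),
which for a single ellipsoid appears in \cite[Section 2]{DR4}, cannot be
omitted.

\begin{example}{\rm
Consider the billiard inside an ellipse $\mathcal Q_\beta$ with a
hyperbola as the caustic, so that $\alpha=a_2$. For a large odd $k$,
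choose $\beta$ with $\int_\beta^{a_2}\omega=2I_1/k$. Then $J=2I_1\in L$,
and (i) holds. During $k$ reflections, however, the trajectory crosses
the major axis $k$ times. It therefore closes only up to symmetry, and
needs $2k$ reflections to return to its initial state.}
\end{example}

\end{document}
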